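\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}\newcommand{\bD}{\mathbb D}\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fm}{\mathfrak m}
\newcommand{\oF}{\overline F}\newcommand{\oFs}{\overline F_S^{\mathfrak F}}
\newcommand{\Ap}{A^{\rm p}}\newcommand{\As}{A^{\rm s}}
\newcommand{\pp}{\mathbf p}\newcommand{\ps}{\mathbf s}
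\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Proj}{Proj}

\title[Normality of moduli spaces of K3 surfaces]
{Normality of compactified moduli spaces of K3 surfaces with a nonsymplectic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the $50$ moduli spaces $F_S$ of K3 surfaces with a nonsymplectic involution fixing a curve of genus $g\ge2$, Alexeev and Engel proved that the normalization of the KSBA compactification $\oF_S$ is an explicit semitoroidal compactification. We determine when the normalization can be omitted. The normalization map is an isomorphism in exactly $9$ cases, is bijective but ramified in one, and identifies distinct boundary points in the other $40$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\iota$ be an involution of a complex K3 surface acting by $-1$ on the holomorphic $2$-form, and let $S$ be its invariant lattice in $H^2$. By Nikulin \cite{Nik}, $S$ is determined by a triple $(r,a,\delta)$, which takes $75$ values. The corresponding moduli space $F_S$ is open in an arithmetic quotient $\bD_S/O(T)$ of dimension $20-r$, where $T=S^\perp$.

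For $50$ of these lattices $\iota$ fixes a curve $R$ of genus $g\ge2$. Contracting the curves disjoint from $R$ gives a stable pair $(X,\epsilon R)$. Let $\oF_S$ be the reduced closure of these pairs in the coarse KSBA moduli space. Alexeev and Engel asked for an explicit description of $\oF_S$. Their main theorem \cite[Thm.~1.2]{AE22} gives an explicit semifan $\mathfrak F=\mathfrak F_{\rm ram}$ whose semitoroidal compactification is the normalization
\[ \nu\colon\oFs\to\oF_S. \]
This leaves the following question.

\begin{problem}
Is $\oF_S$ itself semitoroidal? If not, is $\nu$ at least bijective?
\end{problem}

We answer it for all $50$ lattices.

\begin{theorem}\label{thm:main}
The map $\nu$ is always an isomorphism over the image of $\bD_S/O(T)$. Moreover:
\begin{enumerate}
\item It is an isomorphism, so that $\oF_S=\oFs$, exactly for the nine lattices
\begin{gather*}
(7,7,1),\quad (8,8,1),\quad (9,7,1),\quad (10,6,0),\\
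(9,9,1),\quad (15,3,1),\quad (16,2,1),\quad (17,1,1),\quad (18,0,0).
\end{gather*}
\item For $S=(11,7,1)$ it is bijective, and ramified along a divisor.
\item For the other $40$ lattices it is not injective.
\end{enumerate}
\end{theorem}

The number of branches at a point is a topological invariant. So in case (3), $\oF_S$ is not even homeomorphic to a semitoroidal compactification. We do not determine all the fibers of $\nu$ in that case.

The general theorems of \cite{AE23,AEH}, like that of \cite{AE22}, concern the normalization. For $S=(1,1,1)$ and $(2,0,0)$ the boundary strata of the two compactifications were compared in \cite{AET,ABE}, and we claim no novelty for part (3) in these two cases. The classical prototype of (3) is the existence of several smoothing components for simple elliptic singularities of degrees $8$ and $9$ \cite{Pin}. We also use the deformation theory of cycles of planes, due to Stevens \cite{Ste} and Altmann--Christophersen \cite{AC}.

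The main idea is to vary the branch curve on a fixed quotient $Y=X/\iota$. We show that normality of $\oF_S$ at a point depends only on $Y$. This reduces the problem to normal surfaces and to two maximally degenerate ones, the pumpkin and the smashed pumpkin of \cite{AE22}. At the smashed pumpkin a large torus acts on the deformation space, and its weights force the local equations of $\oF_S$.

\medskip

The paper is organized as follows. In Section~\ref{sec:rings} we state the results that we quote and translate the problem into one about graded rings. Section~\ref{sec:max} contains the reduction just described. In Section~\ref{sec:pos} we treat the ten lattices for which $\nu$ is bijective, and in Section~\ref{sec:neg} the other forty. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Stable pairs and graded rings}\label{sec:rings}

\subsection{The $50$ families}\label{sec:fifty}
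Put $g=11-\frac12(r+a)$, $k=\frac12(r-a)$ and $d=g-1$, so that $\dim F_S=10+d-k$. The pair $(g,k)$ determines $S$, except for six pairs which correspond to two lattices each:
\[
\begin{array}{l|ccccccccc}
g&2&3&4&5&6&7&8&9&10\\ \hline
0\le k\le &9&6&5&5&5&2&1&1&1\\
\text{two lattices for }k=&5&2&3&4&1&&&0&
\end{array}
\]
By \cite{AN}, the pairs in these families are exactly the double covers of log del Pezzo surfaces $Y$ of index $\le2$, with $K_Y^2=d$, branched in a smooth curve $B\in|-2K_Y|$ and in the non-Gorenstein points. Such a point has type $K_n$, that is $\{xy=z^{2n}\}/\pm1$. There is none if $k=0$, there are two of type $K_1$ if $S=(10,6,0)$, and otherwise there is a single one, of type $K_k$.

\subsection{The semitoroidal compactification}
A point of $\oF_S$ is a pair $(X,\epsilon R)$, where $X$ is slc with $\omega_X\simeq\cO_X$, and $R$ is an ample Cartier divisor containing no log canonical center. It has Type I, II or III if it comes from the interior, a $1$-cusp or a $0$-cusp of the Baily-Borel compactification.

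The theory of Kulikov models gives the following. In Type II, the conductor curves on the normalization of $X$ are smooth elliptic, and their $j$-invariant is determined by the Baily-Borel point. In Type III, the conductor curves and the components of $X$ are rational.

\begin{theorem}[{\cite[Thm.~5.8, Prop.~8.1, Sec.~9]{AE22}}]\label{thm:AE}\leavevmode
\begin{enumerate}
\item The $0$-cusps correspond to those of the lattices $(20-r,a,\delta)$, $(20-r,a-2,\delta)$ and, if $\delta=1$, $(20-r,a-2,0)$ which occur in Nikulin's list. The first is called the odd cusp.
\item The Type III locus of $\oFs$ is a finite union of strata, each a finite quotient of a torus. Over each $0$-cusp there is a stratum of dimension $0$. The combinatorial type of the pair, that is the deformation types of its resolved components and their incidences, is constant on a stratum and is different on the boundary of that stratum.
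\item Let $g\ge4$. The Coxeter diagram of the odd cusp has a set of \emph{relevant} vertices, preserved by its symmetries. For $k=0$ they form a $2d$-cycle of alternately doubly and singly circled vertices. For $k>0$ they form the chain obtained by deleting a singly circled vertex from such a cycle. The strata over this cusp correspond, up to symmetry, to the elliptic subdiagrams $\Theta$ with a relevant vertex in each connected component. The stratum of $\Theta$ has dimension $|\Theta|$.
\item In the setting of (3), the stratum $\Theta=\emptyset$ maps to the pumpkin $\pp$ of Definition~\ref{def:pumpkin}. The doubly and singly circled relevant vertices label long and short sides of $\pp$, in order. Along the stratum of $\Theta$, exactly the sides labeled by vertices of $\Theta$ are smoothed.
\end{enumerate}
\end{theorem}

\subsection{Graded rings}
Let $\cN$ be the stack of stable pairs with the Hilbert polynomial of the pairs in $F_S$, together with an involution $\iota$ which is trivial on $R$ and acts by $-1$ on $\cO_R(-R)$.

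\begin{lemma}
$\cN$ is a closed substack of the stack of stable pairs.
\end{lemma}
\begin{proof}
It is closed in the inertia stack, hence finite and unramified over the stack of pairs. The product of two such involutions has finite order and acts trivially on $\bigoplus_n\cO_R(-nR)$. So it is trivial near $R$, and then everywhere, since $R$ meets every component. Thus $\iota$ is unique.
\end{proof}

For a pair in $\cN$, Kodaira vanishing and $\chi(\cO_X)=2$ give $H^1(X,nR)=0$ for all $n$. So the ring $\mathcal R=\bigoplus H^0(X,nR)$ is Gorenstein and commutes with base change. Let $z\in\mathcal R_1$ be the equation of $R$. Lift $\iota$ to $\mathcal R$ so that it negates $z$ and is trivial on $\mathcal R/z$. If $A$ is the ring of invariants and $b=z^2\in A_2$, then $\mathcal R=A[z]/(z^2-b)$.

This identifies $\cN$ with an open substack of the stack of pairs $(A,b)$. Let $\fA$ be the stack of the graded rings $A$ that occur. Then $\cN\to\fA$ is smooth, and its fiber over $A$ is an open subset $U_A\subset A_2$.

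Put $Y=\Proj A=X/\iota$, $B=\{b=0\}\simeq R$ and $L=\cO_Y(B)$. We use the following standard facts, cf.\ \cite[Sec.~2]{AT} and \cite[Sec.~3]{Hac}.
\begin{itemize}
\item $A=\bigoplus H^0(Y,-nK_Y)$ and $\dim A_2=3d+1$. The ring $A/b$ is the canonical ring of the reduced curve $B$. The non-Gorenstein points of $Y$ are the common zeros of the elements of odd degree.
\item Stability means that $(Y,\frac{1+\epsilon}2B)$ is slc. Then $B$ is transversal to the double curves, and it misses all singular points other than Du Val and normal crossing ones.
\item Graded deformations of $A$ are the same as $\bQ$-Gorenstein deformations of $Y$. If $Y$ is normal and rational with rational singularities, there are no local-to-global obstructions. Indeed $|-K_Y|\ne\emptyset$, so $H^2(T_Y)^*$ embeds in $H^0(\Omega_Y^{\vee\vee})=0$, as in \cite[Sec.~3]{HP}.
\end{itemize}

For every connected subcurve $B'\subset B$ one has $\deg\omega_B^2|_{B'}\ge2p_a(B')$. So $\omega_B^2$ is globally generated \cite[Thm.~1.1]{CFHR}, and hence so is $L$. For general $b$ the curve $B$ is therefore stable, with nodes exactly on the double locus of $Y$.

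\subsection{Moving the branch curve}
\begin{definition}
Let $\Omega_A$ be the image of $U_A$ in the coarse moduli space. A set is \emph{saturated} if it is a union of sets $\Omega_A$.
\end{definition}

Since $\cN\to\fA$ is open, the closure of a saturated set is saturated.

\begin{lemma}\label{lem:sat}
Let $p=(A,b)\in\oF_S$ and $G=\Aut(A,b)$.
\begin{enumerate}
\item The closure of $F_S$ in $\cN$ is the preimage of a reduced closed substack $\fA_S\subset\fA$. Let $D_S$ be the corresponding germ in the miniversal base of $A$. Then $(\oF_S,p)=(D_S\times\Sigma)/G$, where $\Sigma$ is a representation of dimension $\dim\Omega_A$. The points of $\nu^{-1}(p)$ are the $G$-orbits of branches of $D_S$.
\item Each point of $\nu^{-1}(p)$ is the value at $b$ of a lift $U_A\to\oFs$. In Type III the image of this lift lies in one stratum.
\item The nonnormal locus of $\oF_S$ is saturated.
\end{enumerate}
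\end{lemma}
\begin{proof}
(1) By Section~\ref{sec:fifty}, if $(A,b)\in F_S$ then $(A,b')\in F_S$ for general $b'$. This gives the first claim. For the others, take for $\Sigma$ an invariant complement in $A_2$ to the tangent space of the $\Aut A$-orbit of $b$.

(2) Normalization commutes with smooth base change, so a point of the normalization of $\fA_S$ over $A$ defines a lift. As $b$ moves in $U_A$, the surfaces $X$ are equisingular apart from Du Val points. So their combinatorial type is constant, and Theorem~\ref{thm:AE}(2) applies.

(3) Let $K$ be the kernel of the action of $G$ on $\Sigma$. At a general point of $0\times\Sigma$ the germ of $\oF_S$ is $(D_S/K)\times\Sigma$. If this is normal, then so is $(D_S\times\Sigma)/G$. Hence if $p$ is a nonnormal point, so is the general point of $\Omega_A$. The nonnormal locus is closed, so it contains $\Omega_A$.
\end{proof}

A direct summand of a normal domain is normal. So to prove that a quotient by $G$ is normal, it suffices to do so for some subgroup of $G$.

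\section{Maximally degenerate pairs}\label{sec:max}

\subsection{The two pumpkins}
For $n\ge4$, let $\bV_n$ be the ring with a generator $\xi_j$ for each vertex of an $n$-gon, in which the product of two distinct nonadjacent vertices is zero. In this section $\deg w=\deg x_i=1$ and $\deg y_i=2$.

\begin{definition}\label{def:pumpkin}
For $d\ge2$ let $\Ap=\bV_{2d}[w]$, with vertices $x_0,y_0,\dots,x_{d-1},y_{d-1}$. For $d\ge1$ consider $\bV_{4d}[w]$, with vertices
\[ x_0,\ y_0^+,\ x_1^+,\dots,\ y_{d-1}^+,\ x_d,\ y_{d-1}^-,\dots,\ x_1^-,\ y_0^-. \]
Let $\As$ be the ring of invariants of the involution which exchanges the superscripts and negates $w$. In $\As$ put $x_i=x_i^++x_i^-$, $y_i=y_i^++y_i^-$ and $W=w^2$. With $b=w^2+\sum x_i^2+\sum y_i$, these rings define the \emph{pumpkin} $\pp$ and the \emph{smashed pumpkin} $\ps$.
\end{definition}

In both cases $Y$ is glued from $2d$ copies of $\bP(1,1,2)$ through a common point, the \emph{vertex}. Each copy has a \emph{short side} $x=0$ and a \emph{long side} $y=0$, on which $L$ has degrees $1$ and $2$. For $\pp$ the copies form a cycle. For $\ps$ they form a chain whose two extreme long sides are \emph{folded} $2:1$.

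Let $\bT$ be the torus which rescales the $x_i$ and $y_i$. Together with the scaling of $w$ and the substitutions $w\mapsto w+\lambda x_i$ along unfolded long sides, it generates a group of automorphisms of dimension $3d+1$. Since $b$ has finite stabilizer, $\dim\Aut A=3d+1$ and $\Sigma=0$ in both cases.

Replacing each relation $x_ix_{i+1}=0$ of $\bV_{4d}$, with either superscript, by
\begin{equation}\label{eq:e}
x_ix_{i+1}=e_iy_i
\end{equation}
and taking invariants gives a flat deformation of $\As$ over $\bA^d$. Let $A'$ be its fiber at $(1,\dots,1)$. It is defined like $\As$, with the $y_i$ omitted, and $\Proj A'$ is a chain of $d$ planes with folded ends. The same substitutions show that $\dim\Aut A'\ge2d+1$.

\subsection{The reduction}
\begin{proposition}\label{prop:closed}
Let $g\ge3$, and suppose that $\Omega_A\subset\oF_S$ is closed. Then either $Y$ is normal and of Type I or II, or $\Omega_A$ is one of the points $\pp$, $\ps$.
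\end{proposition}
\begin{proof}
Let $\Omega'$ be the closure of the image of a lift $U_A\to\oFs$. It is complete and maps into $\Omega_A$. We take $b$ general.

\emph{Type II.} The open modular curves are affine, so $\Omega'$ maps to a single Baily-Borel point. Suppose that $Y$ is not normal, and let $E$ be a conductor curve on the normalization of $X$. We obtain a contradiction by showing that $j(E)$ varies with $b$.

The curve $E$ meets $R$ transversally, so $\iota$ acts on it nontrivially and with fixed points. Thus $C=E/\iota\simeq\bP^1$. The four branch points are the points of $B\cap C$, together with points lying over non-Gorenstein points of $Y$. The latter do not depend on $b$.

Let $\overline C\subset Y$ be the image of $C$ and $m=L\cdot\overline C$. Since $B$ is stable, sections of $\omega_B^2$ take arbitrary values at the nodes. So $A_2$ restricts to a space of dimension at least $m+1$ on $\overline C$, and $B$ cuts out a general divisor of degree $m$ on its normalization. If $C\to\overline C$ is birational, then one branch point moves alone, and $j(E)$ varies.

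Otherwise $C\to\overline C$ is generically the quotient by an involution $\zeta\mapsto-\zeta$. A pair $\pm\zeta$ of branch points moves while the other two stay fixed. Letting $\zeta\to0$, we see that $j(E)$ varies unless $0$ is a branch point. Now $\zeta\mapsto-\zeta$ is induced by the gluing involution $\gamma\ne\iota$ of $E$. If $0$ were a branch point, then $\gamma$ and $\iota$ would have a common fixed point. This is impossible, since stabilizers of points of $E$ are cyclic.

\emph{Type III.} The combinatorial type is constant on $\Omega'$. So $\Omega'$ lies in one stratum, which is affine, and $\Omega_A$ is a point. In particular no stable $B$ is singular at a smooth point of $Y$.

Let $\phi$ be the finite morphism given by $|L|$. Let $V$ be the normalization of a component $Y_0$ of $Y$, with conductor $C$. Suppose that the dual variety of $\phi(V)$ is a hypersurface. By biduality, a general tangent hyperplane is then transversal to any given finite collection of other subvarieties. It therefore defines a stable $B$ with a node at a smooth point of $Y$, a contradiction. So $\phi(V)$ is a plane, a cone or a tangent developable. In each case it is covered by lines.

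We claim that $(V,L)$ has sectional genus $0$ and is covered by curves of degree~$1$. Let $B_0=B\cap Y_0$ have arithmetic genus $h$ and meet the rest of $B$ in $n$ points. The map $H^0(\omega_B^2)\to H^0(\omega_B^2|_{B_0})$ is onto, and this bundle has degree $4h-4+2n$. As $g\ge3$, it is very ample unless $(h,n)=(1,1)$. If it is very ample then $\phi|_V$ is birational, and the claim follows because $V$ is rational.

If $(h,n)=(1,1)$, then $V$ is a double plane branched in a reduced conic or quartic. For a conic the claim holds. A quartic cannot consist of four concurrent lines, since $V$ is rational. So some line meets it in exactly three points. Then $j(B_0)$ is not constant, a contradiction. This proves the claim.

Thus $(V,L)$ is a surface of minimal degree. It is singular, since $L=-2(K_V+C)$ has odd degree on some curve. So $V=\bP(1,1,m)$, $L=\cO(m)$ and $C\in|\cO(\frac m2+2)|$. Three rulings are not log canonical, so $C$ is not a union of rulings, and $m\in\{2,4\}$. If $C$ is irreducible, then $(V,C)$ is plt and the curve over $C$ is elliptic, which is excluded in Type III. Hence $V=\bP(1,1,2)$, and $C$ consists of a short and a long side.

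The gluing of $Y$ preserves the degree of $L$, the different, and the points of $B$. So the components form a cycle, or a chain with folded long sides at both ends. The gluing of two short sides and the folding of a long side are unique. The two gluings of a pair of long sides differ by the automorphism $x\mapsto-x$ of one component. So the pair is $\pp$ or $\ps$.
\end{proof}

\begin{corollary}\label{cor:red}
Let $g\ge3$.
\begin{enumerate}
\item If $\oF_S$ is not normal, then it is not normal at $\pp$, at $\ps$, or at a pair of Type I or II with $Y$ normal and $B$ smooth.
\item Every Type III stratum of dimension $0$ maps to $\pp$ or $\ps$.
\end{enumerate}
\end{corollary}
\begin{proof}
In a nonempty closed saturated set, an $\Omega_A$ of least dimension is closed. Apply this to the nonnormal locus and to the image of the stratum. Both are saturated by Lemma~\ref{lem:sat}.
\end{proof}

\subsection{First order deformations}
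\begin{lemma}\label{lem:T1}
For $\Ap$ with $d\ge3$ and for $\As$ with $d\ge2$, the space of graded first order deformations embeds $\bT$-equivariantly in the space with the following coordinates, one group for each side:
\begin{align*}
\text{short:}&\quad x_ix_{i+1}=e_iy_i,\\
\text{long:}&\quad y_{i-1}y_i=\textstyle\sum_{j=1}^4t_{i,j}\,x_i^jw^{4-j},\\
\text{folded:}&\quad v^2-Wy_0^2=c\,x_0^4y_0+\textstyle\sum_{m=1}^3a_mx_0^{8-2m}W^{m-1}.
\end{align*}
Here $v=w(y_0^+-y_0^-)$, and we write $c',a'_m$ for the other folded side. For $A'$ with $d=3$ the same holds with the following terms, where $u=w(x_1^+-x_1^-)$:
\[ x_{i-1}x_{i+1}\in\langle x_i^2,\ x_iw\rangle,\qquad u^2-Wx_1^2\in\langle x_0^3x_1,\ x_0^4,\ x_0^2W\rangle. \]
\end{lemma}
\begin{proof}
The normalized components, with their sides, are rigid. The automorphism group of each surjects onto the product of the groups of automorphisms of its two sides fixing the vertex and the singular points. So all locally trivial deformations are trivial, and it suffices to bound the sections of the sheaf $\mathcal T^1$ of $\bQ$-Gorenstein deformations.

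Away from the vertex, the index one cover along a side is the hypersurface given by the left hand side. A section of $\mathcal T^1$ there is a homogeneous expression in the two coordinates on the side, polynomial in $w$. On a short or folded side it is even in $w$. On a folded side there is one further section, supported at the pinch point: $x_0^4y_0$, resp.\ $x_0^3x_1$.

At the vertex the index one cover is $\operatorname{Spec}\bV_n$ with $n\ge5$. Its first order deformations are $\xi_{j-1}\xi_{j+1}=h_j(\xi_j)$ with $h_j(0)=0$, the other equations being unchanged \cite[Thm.~4.6]{AC}. So a section is determined away from the vertex, and its right hand sides vanish at the vertex. This leaves the listed terms.
\end{proof}

\section{The lattices for which $\nu$ is bijective}\label{sec:pos}

\subsection{Genus $2$}\label{sec:g2}
Either $\omega_B$ is globally generated and $B$ is a double cover of $\bP^1$, or $B$ consists of two curves of arithmetic genus $1$ meeting in a node \cite[Thm.~3.3]{CFHR}. In both cases $A/b$ is a complete intersection of type $(2,6)$ in variables of degrees $1,1,2,3$. Hence
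\[ A=\bC[x_0,x_1,y_1,y_2,v]/\big(q(x)-\ell(y),\ v^2-f(x,y)\big), \]
with degrees $1,1,2,2,3$ and with $\ell$ linear. The space of coefficients is smooth over~$\fA$.

If $\ell\ne0$, we can write $Y$ as
\[ v^2=F=f_0y^3+f_2y^2+f_4y+f_6, \]
with binary forms $f_i$. There is a non-Gorenstein point iff $f_0=0$. It has type $K_k$ iff the curve $f_2+f_4+f_6=0$ has an $A_{2k-1}$ point at the origin. If $f_0=f_2=0$, log canonicity forces $f_4$ to be nonzero and without a triple root.

If $f_0=0$ and $f_2$ has rank one, then coordinate changes, also in families, give
\begin{equation}\label{eq:rk1}
F=(x_1y+\gamma x_0^3)^2+\gamma_0x_0^4y+\textstyle\sum_{j=0}^6\beta_jx_0^{6-j}x_1^j.
\end{equation}
Here $k=2$ iff $\gamma_0\ne0$. Let $\gamma_0=0$, and let $j$ be least with $\beta_j\ne0$. If $\gamma\ne0$, then $k=3+j$. If $\gamma=0$, then $k=3$ for $j=0$ and $k=5$ for $j=1$, and otherwise the singularity is not isolated.

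So in the chart \eqref{eq:rk1}, for $k=3,4$ and $k\ge6$, the locus $\fA_S$ is the linear space $\gamma_0=\beta_0=\dots=\beta_{k-4}=0$. The two lattices with $k=5$ give
\begin{equation}\label{eq:k5}
\gamma_0=\beta_0=\beta_1=0\qquad\text{and}\qquad\gamma_0=\beta_0=\gamma=0.
\end{equation}

If $\ell=0$, then we may take $q=x_0x_1$, since $Y$ is reduced. The non-Gorenstein points are the roots of the cubic $f(0,y)$, which has no triple root since $Y$ is slc. The deformations in which a chosen root $y_1=0$ persists can be written as
\begin{equation}\label{eq:l0}
x_0x_1=\alpha y_1,\qquad v^2=\lambda y_1^3+\lambda'y_1^2y_2+\mu y_1y_2^2+\textstyle\sum_{i=0}^1x_i^2g_i(x_i^2,y_1,y_2),
\end{equation}
with quadratic forms $g_i$. Let $n_i$ be the coefficient of $y_2^2$ in $g_i$. For $\alpha\ne0$ we get $f_2=n_0x_0^2+\frac\mu\alpha x_0x_1+n_1x_1^2$. Thus $k\ge2$ requires
\begin{equation}\label{eq:mu}
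\mu^2=4\alpha^2n_0n_1.
\end{equation}
In the limit the chosen root is then the double root, and we normalize $\lambda=0$, $\lambda'=1$.

\begin{proposition}\label{prop:g2}
If $g=2$, and $k=0$ or $k\ge6$, then $\fA_S$ is smooth and $\oF_S$ is normal.
\end{proposition}
\begin{proof}
For $k=0$ the locus $\fA_S$ is open in the smooth stack $\fA$. For $k\ge6$ it suffices to show that $\fA_S$ is covered by the chart \eqref{eq:rk1}.

A surface of $F_S$ has $F=(ly+h)^2+l^3h'$, with $l$ linear and $h,h'$ cubic. Suppose that such forms converge, with $l=\varepsilon l_1$, $\varepsilon\to0$ and $l_1\to l_0\ne0$. Then $l_1$ divides $f_4$, and
\[ (f_4/l_1)^2\equiv4\varepsilon^2f_6\pmod{l_1^3}. \]
So $l_0^3$ divides the limit of $f_4$. This excludes points with $\ell\ne0$ and $f_2=0$.

If surfaces \eqref{eq:l0} from $F_S$ converge with $\alpha\to0$, then $\alpha^2f(x,x_0x_1/\alpha,y_2)$ converges to a form with $f_2=0$ and $f_4=x_0^2x_1^2$. This is impossible for the same reason.
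\end{proof}

\begin{proposition}\label{prop:cusp}
For $S=(11,7,1)$ the map $\nu$ is bijective, and ramified along a divisor.
\end{proposition}
\begin{proof}
Here $k=2$. Where $\ell\ne0$, the locus $\fA_S$ is given by $f_0=\operatorname{disc}f_2=0$, so it is normal. Near $\ell=0$ its normalization is that of \eqref{eq:mu}, namely $\mu=2\alpha\rho$, $\rho^2=n_0n_1$. Over a ring with $\alpha=0$ lie the points $\pm\rho$. They are exchanged by $\tau\colon x_0\mapsto-x_0$, which is trivial on $A_2$ and so is an automorphism of the pair. Hence $\nu$ is bijective.

Take a general pair with $\alpha=0$. Then $B$ is a union of two general elliptic curves, so its automorphisms come from sign changes of $x_0,x_1,v$. An automorphism of $Y$ which is trivial on $B$ fixes three points of the double curve. So it is trivial on the tangent space at the node of $B$, and hence trivial. Thus $G$ consists of the sign changes, and it acts on the deformation space through $\tau$. In particular the germ of $\oFs$ is one of the two normalized branches.

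Put $y_1'=y_1+\rho\alpha y_2$. Modulo $\alpha^2$ we have $\alpha y_1'=\alpha y_1$ and $y_1'^2y_2=y_1^2y_2+2\alpha\rho y_1y_2^2$. Consider the first order deformation $x_0x_1=\alpha y_1'$ in which $f$ and $b$ are constant in the variables $x,y_1',y_2$. By these formulas it comes from a tangent vector to $\oFs$ transversal to the divisor $\alpha=0$. It is anti-invariant under $\tau$, so the differential of every $G$-invariant function kills it.
\end{proof}

\subsection{The smashed pumpkin in genus $3$ and $4$}
\begin{proposition}\label{prop:smashed}
Let $S$ be $(8,8,1)$, $(9,7,1)$, $(10,6,0)$ or $(7,7,1)$. Then $\ps$ is not a nonnormal point of $\oF_S$.
\end{proposition}
\begin{proof}
We first choose an algebraic miniversal base. Present $\As$ by $\bT$-homogeneous generators. The Hilbert scheme of graded quotients of the polynomial ring is projective \cite{HS}, and it is smooth over $\fA$ near $\As$. In a $\bT$-invariant affine neighborhood take an invariant slice $D\ni0$, transversal to the orbit of coordinate changes and containing the space $\bA^d$ of \eqref{eq:e}. Lift the coordinates of Lemma~\ref{lem:T1} to eigenfunctions on $D$. We make all choices symmetric under reversal of the chain.

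At $0$ the map $D\to\fA$ is smooth of relative dimension $3d+1$, and the coordinates span the cotangent space. Both properties are open and $\bT$-invariant, so they hold along $\bA^d$. Writing weights multiplicatively, we have
\[ e_i\sim x_ix_{i+1}y_i^{-1},\qquad t_{i,j}\sim y_{i-1}y_ix_i^{-j},\qquad c\sim y_0x_0^{-4},\qquad a_m\sim y_0^2x_0^{2m-8}. \]
Let $\cO$ be the completed local ring of $D_S$ at $0$. It has dimension $20-r$, and we must show that $\cO^G$ is normal. The group $G$ contains the sign change of each $x_i$.

\smallskip\emph{Step 1: no $e_i$ vanishes on a branch of $D_S$.}
The only coordinate of odd weight in $x_0$ is $e_0$. If it vanishes on a branch, the sign change of $x_0$ acts on each fiber $A$ over that branch. It is trivial on $A_2$, as it is on $\As_2$. So $x_0x_1=0$, whereas the general $A$ is a domain. The same applies to $e_{d-1}$.

There remains $e_1$ for $S=(7,7,1)$. In a homogeneous equation of the family, the coefficient of a pure power of $y_1$ has negative weight in $y_1$. So it is divisible by $e_1$. If $e_1=0$, every fiber therefore contains the point where all generators except $y_1$ vanish. This point is non-Gorenstein, contrary to $k=0$.

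\smallskip\emph{Step 2: passage to $A'$.}
Let $D_1\subset D$ be given by $e_0=\dots=e_{d-1}=1$, and let $o$ be its point on $\bA^d$. Then $\{\prod e_i\ne0\}=D_1\times\bT_y$, where $\bT_y$ rescales the $y_i$. So $D_1\to\fA$ is smooth at $o$ of relative dimension $2d+1\le\dim\Aut A'$. Hence $\Lambda=\widehat\cO_{D_1,o}$ is the miniversal deformation ring of $A'$. It is generated by the restrictions of the $\bT_y$-invariant functions
\begin{gather*}
\tilde t_{i,j}=e_{i-1}e_it_{i,j}\sim x_{i-1}x_i^{2-j}x_{i+1},\\
\tilde c=e_0c\sim x_0^{-3}x_1,\qquad \tilde a_m=e_0^2a_m\sim x_0^{2m-6}x_1^2,
\end{gather*}
and their mirror images $\tilde c',\tilde a'_m$.

A function on $D_1$ extends to a $\bT_y$-invariant fraction $f/\prod e_i^{n_i}$ on $D$. Expanding $f$ at $0$ writes this fraction as a power series in the functions above, whose constant term is its value at $o$. By Step 1 we obtain a local homomorphism $\theta\colon\Lambda\to\cO$, sending each generator to the element of the same name.

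\smallskip\emph{Step 3: $d=2$.}
Here $A'$ is a complete intersection, with miniversal deformation
\[ x_0x_2=\tau_4x_1^2+\tau_3u+\tau_2W,\qquad u^2=Wx_1^2+\pi W^2+\cdots. \]
The omitted terms are multiples of $x_0^3x_1$, $x_0^4$, $x_0^2W$ and their mirror images. Setting $x=0$, we see that there is a non-Gorenstein point iff $\tau_2^2=\pi\tau_3^2$, and that there can be two only if $\tau_2=\tau_3=0$.

The weight of $\tau_j$ is that of $\tilde t_{1,j}$, and the weight of $\pi$ is that of both $\tilde a_3$ and $\tilde a_3'$. By comparison of weights and symmetry, $\Lambda$ is the power series ring in
\[ \tilde t_{1,2},\ \tilde t_{1,3},\ \tilde t_{1,4},\ \tilde c,\ \tilde a_1,\ \tilde a_2,\ \tilde c',\ \tilde a_1',\ \tilde a_2' \]
and either one of $\tilde a_3,\tilde a_3'$. Let $J=(\tilde t_{1,2},\tilde t_{1,3},\tilde t_{1,4})$. Its generators have weight $1$ in $x_0$, and the other variables have weight $0$ or at most $-2$. The same holds for $x_2$. Therefore $\tilde t_{1,1}$ and the $\tau_j$ lie in $J$. Also $\pi$ is congruent modulo $J^2$ to a nonzero constant times $\tilde a_3$, and likewise for $\tilde a_3'$.

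Apply $\theta$ and cancel powers of the $e_i$. We find that $t_{1,1}$ is a function of the other coordinates. Moreover, after a homogeneous change of coordinates,
\[ \theta(\tau_j)=e_0e_1t_{1,j},\qquad \theta(\pi)=e_0^2a_3=e_1^2a_3'. \]
The sign changes of $x_0,x_1,x_2$ act as the independent sign changes of $e_0,e_1,t_{1,3}$. Put $E_i=e_i^2$ and $T=t_{1,3}^2$. The ring of invariants has $13$ generators, which satisfy
\[
\begin{array}{lll}
(8,8,1):&E_0a_3=E_1a_3',\\
(9,7,1):&E_0a_3=E_1a_3',&t_{1,2}^2=E_0a_3T,\\
(10,6,0):&E_0a_3=E_1a_3',&t_{1,2}=T=0.
\end{array}
\]
These equations define normal varieties: the second is a double cover of a quadric cone with reduced branch divisor. Their dimensions are $12$, $11$, $10$, equal to $20-r$. So there are no other relations, and the ring of invariants is normal.

\smallskip\emph{Step 4: $d=3$.}
By Lemma~\ref{lem:T1} and comparison of weights, $\Lambda$ is generated by the ten functions $\tilde t_{i,3},\tilde t_{i,4}$ ($i=1,2$), $\tilde c,\tilde a_1,\tilde a_2,\tilde c',\tilde a_1',\tilde a_2'$. Let $J=(\tilde t_{1,3},\tilde t_{1,4})$. The weight in $x_0$ shows that $\tilde t_{1,1},\tilde t_{1,2}\in J$. So $t_{1,1},t_{1,2}$ are functions of the other coordinates in $\cO$, and so are $t_{2,1},t_{2,2}$. There remain $15$ coordinates.

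Consider a monomial in the ten functions with the weight $x_1^2$ of $\tilde a_3$. By its weight in $x_0$, it either lies in $J^2$ or involves only $\tilde t_{2,3},\tilde t_{2,4},\tilde c',\tilde a_1',\tilde a_2'$. In the second case the weights in $x_1$, $x_3$, $x_2$, in this order, show that it is $\tilde a_2'\tilde t_{2,3}^2$. So
\[ \tilde a_3\equiv\kappa\,\tilde a_2'\tilde t_{2,3}^2\pmod{J^2} \]
for a constant $\kappa$. Since $\theta(J^2)\subset e_0^2\fm^2$, the remainder is absorbed by a homogeneous change of $a_3$.

Put $E_i=e_i^2$, $m=\kappa a_2't_{2,3}^2e_1^2$ and $m'=\kappa a_2t_{1,3}^2e_1^2$. We obtain in $\cO$
\[ E_0a_3=mE_2^2,\qquad E_2a_3'=m'E_0^2,\qquad a_3a_3'=mm'E_0E_2. \]
The second equation holds by symmetry, and the third follows from the first two by Step 1. If $\kappa=0$, then $a_3=a_3'=0$. So $\cO$ has $13$ generators, and it is regular.

Let $\kappa\ne0$. The invariants of the sign changes of $x_0$ and $x_3$ are generated by $E_0,E_2$ and the other $13$ coordinates. The three equations are the maximal minors of
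\[ \begin{pmatrix}a_3'&E_0&mE_2\\ m'E_0&E_2&a_3\end{pmatrix}. \]
The scheme they define in $\bA^{15}$ is smooth of dimension $13$ where $a_3\ne0$. Where $E_2\ne0$ it is the normal hypersurface $E_0a_3=mE_2^2$. The same holds symmetrically, and the remaining locus has dimension $11$. So this scheme has codimension $2$. It is therefore Cohen-Macaulay, and hence normal. As $\dim\cO=13$, its completed local ring is the ring of invariants.
\end{proof}

\subsection{Genus $3$}
\begin{proposition}\label{prop:g3}
$\oF_S$ is normal for $S=(8,8,1)$, $(9,7,1)$, $(10,6,0)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:red} and Proposition~\ref{prop:smashed}, we may assume that the pair is $\pp$ or that $B$ is smooth. Then $\omega_B$ is globally generated, and
\[ A=\bC[x_0,x_1,x_2,y_1,y_2]/\big(q(x)-\ell(y),\ f\big) \]
is a complete intersection of type $(2,4)$ in variables of degrees $1,1,1,2,2$. So $\fA$ is smooth, which settles $(8,8,1)$.

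If $\ell\ne0$, the nearby surfaces are $f_0y^2+f_2y+f_4=0$. They have at most one non-Gorenstein point, and the locus for $(9,7,1)$ is the hyperplane $f_0=0$.

If $\ell=0$, take $b$ as a generator. The nearby pairs are
\[ q(x)=\alpha y+\beta b,\qquad y^2=\pi b^2+q'(x)b+f_4(x). \]
The locus for $(10,6,0)$ is $\alpha=\beta=0$, and the locus for $(9,7,1)$ is $\beta^2=\pi\alpha^2$. The automorphism $y\mapsto-y$ of the pair negates $\alpha$ and fixes the other coefficients. The quotient of the last locus by it is normal.
\end{proof}

\subsection{Genus $4$}
\begin{proposition}\label{prop:g4}
$\oF_S$ is normal for $S=(7,7,1)$.
\end{proposition}
\begin{proof}
Again it remains to treat $\pp$, and normal $Y$ of Type I or II with $B$ smooth.

\emph{The pumpkin.} We need only the quadratic part of the known equations for the versal base of $\bV_6$ \cite{Ste,AC}, and we recall its derivation. Set $w=1$. Modulo $\fm^2$ the family satisfies $\xi_{j-1}\xi_{j+1}=h_j(\xi_j)=\tau_j\xi_j+\cdots$ and $\xi_j\xi_{j+3}=0$. Modulo $\fm^3$, the product $\xi_0\xi_3$ is an element of $\fm^2/\fm^3\otimes\bV_6$.

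Comparing coefficients of $\xi_1$ in $\xi_1(\xi_0\xi_3)=\xi_0(\xi_1\xi_3)$ shows that its constant term is $\tau_1\tau_2$. By symmetry this term is also $\tau_4\tau_5$. So the maximal minors of
\[ \begin{pmatrix}\tau_0&\tau_2&\tau_4\\ \tau_3&\tau_5&\tau_1\end{pmatrix} \]
vanish on the tangent cone of $D_S$. They define a normal variety of dimension $13$ in the $15$-dimensional space of Lemma~\ref{lem:T1}. Since $\dim D_S=13$, this variety is the tangent cone, and $D_S$ is normal.

\emph{Normal surfaces.} If $B$ is not hyperelliptic, then $A$ is a complete intersection and $\fA$ is smooth. Let $B$ be hyperelliptic. The three quadrics through its canonical image, a twisted cubic, lift to relations $Q_i=\lambda_ib$ in $A$. Their linear syzygies force $\lambda_i=0$. So $-K_Y\sim3F$ for a pencil $|F|$.

The ring $\bigoplus H^0(B,nF)$ is generated by $s,t$ of degree $1$ and $\eta$ of degree $5$. The last generator lifts to $Y$ because $H^1(Y,-F)=0$. Hence
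\begin{equation}\label{eq:hyp}
Y=\{\eta^2=bf_4(s,t)+f_{10}(s,t)\}\subset\bP(1,1,5,6).
\end{equation}
As $Y$ is log canonical and not of Type III, $f_4$ has distinct roots. So $Y$ is rational with rational singularities.

The index one cover at $o=(0:0:0:1)$ is the cone over the elliptic curve $E\colon\eta^2=f_4$, with a polarization $M$ of degree $6$. Its space of first order deformations is $H^1(T_E)\oplus H^0(\omega_E^2\otimes M)^*$, cf.\ \cite[Sec.~9]{Pin}. The invariant sections of $M$ are spanned by $s\eta$ and $t\eta$. So the base $D_o$ of $\bQ$-Gorenstein deformations of $(Y,o)$ has embedding dimension $1+2=3$.

The deformation space of the pair is smooth over $D_o$. The fiber over the origin consists of pairs that are not complete intersections. So they have the form \eqref{eq:hyp} with $E$ fixed, and they depend on at most $4+11-5=10$ parameters. Thus $\dim D_o\ge13-10=3$. So $D_o$ is smooth, and so is $\fA$.
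\end{proof}

\section{The lattices for which $\nu$ is not injective}\label{sec:neg}

\subsection{Lattices with three $0$-cusps}
\begin{proposition}\label{prop:three}
$\nu$ is not injective for $S=(6,6,1)$ and $(10,6,1)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:AE} there are three Type III strata of dimension $0$. By Corollary~\ref{cor:red}(2), two of them have the same image.
\end{proof}

\subsection{Genus $2$ and $3$}
We use the following observation. Let $\fB$ be finite over an open substack of $\fA_S$, with a rational section. The section is regular on the normalization. So $\nu$ is not injective if the closure of the section contains two points over some $A$ that are not conjugate under $\Aut(A,b)$. We call such points \emph{limits}.

\begin{proposition}\label{prop:low}
$\nu$ is not injective if $g=2$ and $k\in\{1,3,4,5\}$, or if $g=3$ and $k\ge3$.
\end{proposition}
\begin{proof}
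$g=2$, $k=1$. Let $\fB$ record a non-Gorenstein point. The family \eqref{eq:l0} is irreducible, with general member in $F_S$. So for a general surface with $\ell=0$, all three roots of $f(0,y)$ are limits. An automorphism of the pair acts on the double curve $\bP^1$, permuting these roots and fixing the point $b=0$. For general $b$ this action is trivial.

\smallskip
$g=2$, $k=3,4,5$. Let $\fB$ record a linear form $l$, up to scale, with $l^2\mid f_2$ and $l\mid f_4$. Take
\[ F_0=x_0^2x_1(x_1y+x_0^3). \]
The surface $v^2=F_0$ is slc, since it degenerates to $v^2=x_0^2x_1^2y$. The family $F_0+\varepsilon x_0^2y^2$ has $l=x_0$ and lies in both loci \eqref{eq:k5}. The families $F_0+\varepsilon(x_1y+x_0^3)^2$ and $F_0+\varepsilon x_1^2y^2$ have $l=x_1$, and they lie in the first and second locus respectively. Both loci are contained in those for $k=3,4$.

So $x_0$ and $x_1$ are limits for all four lattices. The surface is singular along $x_0=0$ but not along $x_1=0$, so they are not conjugate.

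\smallskip
For $g=3$ and $k\ge3$, the equations in the proof of Proposition~\ref{prop:g3} show that the general surface is $yf_2+f_4=0$ in $\bP(1,1,1,2)$. Here $f_2=0$ is a pair of lines meeting at a point $o$ of the quartic $f_4=0$. One line is transversal to the quartic at $o$. If the other has contact of order $m$, then $k=m+2$. Indeed, $x_1(x_2+x_0^3)+x_2^mx_0^{4-m}$ has a singularity $A_{2m+3}$.

$g=3$, $k=3$. Let $\fB$ record a singular point $o$ of $f_2=0$ with $f_4(o)=0$. The triples $(f_2,f_4,o)$ form an irreducible family. The surface $yx_1^2+f_4=0$, with $f_4$ general, is log canonical, and all four points $x_1=f_4=0$ are limits. Take $b=y$. An automorphism of the pair preserves the general quartic $f_4=0$, so it fixes these points.

$g=3$, $k=4,5,6$. Let $\fB$ record one of the two lines. The rational section is the line of contact $k-2$. The surface $x_1(yx_2+x_1^3)=0$ is slc, since it degenerates to $yx_1x_2=0$. On it both lines have contact at least $4$, so both are limits. They are not conjugate, since $x_1$ vanishes on a component of the surface and $x_2$ does not.
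\end{proof}

\subsection{Strata over the odd cusp}
Let $g\ge4$, and let $I$ be a set of sides of $\pp$. In the miniversal base of $\Ap$, let $D_I$ be the subspace over which the sides outside $I$ are not smoothed at their general points. Its tangent space lies in the span of the directions of Lemma~\ref{lem:T1} that belong to the sides in $I$.

\begin{proposition}\label{prop:long}
$\nu$ is not injective if $g\ge4$ and $k\ge1$, or if $S=(2,2,0)$.
\end{proposition}
\begin{proof}
There are two doubly circled relevant vertices that are not related by a symmetry. For $k\ge1$ take the first and the second one in the chain, which has $d\ge3$ of them. For $S=(2,2,0)$, four of the eight have a neighbor off the cycle and four do not \cite[Sec.~3.4]{AE22}. So we have two distinct strata of dimension $1$, along each of which a single long side is smoothed.

If $I$ is one long side, then $D_I$ is the base of the flat family $y_{i-1}y_i=x_if(x_i,w)$, where $f$ is a binary cubic and the other equations are unchanged. Take a point of either stratum near the cusp, with cubic $f\ne0$ and ring $A$. By Lemma~\ref{lem:sat}(2), the image of the stratum contains $\Omega_A$. So $\dim\Omega_A\le1$.

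Rescaling the variables and substituting $w\mapsto w+\lambda x_i$ do not change $A$. The orbit of $f$ under these operations is a cone, and $D_I$ maps finitely to the moduli space. So this orbit has dimension $1$, and $f$ is a multiple of $x_i^3$. Thus $A$ is the same for both strata, and both images contain $\Omega_A$.
\end{proof}

\begin{proposition}\label{prop:five}
$\nu$ is not injective for $S=(5,5,1)$.
\end{proposition}
\begin{proof}
Take the extremal rational elliptic surface with two $I_5$ fibers, and blow up the nodes of one of them. By \cite[Prop.~4.6, Cor.~4.8]{AE22}, its graph of negative curves is the diagram of the odd cusp $(15,5,1)$. The blown up fiber gives the relevant cycle $\alpha_0,\dots,\alpha_9$. Each doubly circled vertex $\alpha_{2i}$ has exactly one neighbor off the cycle, a section $\sigma_i$. The roots of square $-4$ are the five components $\theta_i$ of the other fiber, where $\theta_i$ meets $\sigma_i$.

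Let $\theta^\pm$ be the two components adjacent to $\theta_0$. The subdiagrams
\[ \Theta^\pm=\{\alpha_0,\sigma_0,\theta_0,\theta^\pm\}\cup\{\alpha_3\} \]
are elliptic, of type $F_4A_1$. A symmetry taking one to the other fixes $\alpha_0$ and $\alpha_3$. So it fixes the whole cycle, and then all $\sigma_i$ and $\theta_i$, which is absurd.

Thus $\Theta^\pm$ define distinct strata of dimension $5$. Near the cusp both map into $D_I$, where $I$ consists of the sides labeled $\alpha_0$ and $\alpha_3$. This germ has embedding dimension at most $4+1$. So it is smooth of dimension $5$, and both strata dominate it.
\end{proof}

\subsection{Toric del Pezzo surfaces}
\begin{proposition}\label{prop:toric}
$\nu$ is not injective for $S=(4,4,1)$, $(3,3,1)$, $(2,2,1)$, $(1,1,1)$.
\end{proposition}
\begin{proof}
Here $6\le d\le9$, and the general $Y$ is $\bP^2$ blown up at $9-d$ coordinate points. The space $A_n$ is spanned by the monomials $X_1^{a_1}X_2^{a_2}X_3^{a_3}$ of degree $3n$ with $a_i\le2n$ for $i\le9-d$. The elements $t^{\max a_i}X^a$ span a flat $\bC[t]$-algebra. Let $A^0$ be its fiber at $t=0$.

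Then $Y^0=\Proj A^0=V_1\cup V_2\cup V_3$ is a stable toric surface in the sense of \cite{Ale}, and a general $b$ gives a stable pair. The polygon of $(V_i,L)$ has vertices
\[ (0,0),(3,0),(2,2),(0,3)\qquad\text{or}\qquad(2,0),(3,0),(2,2),(0,3),(0,2). \]
The second occurs $9-d$ times. The double curves correspond to the two edges at $(2,2)$, which have length $1$.

These polygons contain $11$, resp.\ $8$, lattice points. By Demazure's description, the automorphism group of $V_i$ preserving each double curve is the torus extended by a unipotent group of dimension $2$, resp.\ $0$. So $(V_i,B\cap V_i)$ has $6$, resp.\ $5$, moduli, and the three components vary independently. Hence $\dim\Omega_{A^0}=d+9=\dim F_S-1$, and the germ $D_S$ at $A^0$ is a curve.

For general $b$ the pair $(Y^0,B)$ has no nontrivial automorphisms. Indeed, an automorphism preserves each $V_i$, since the three pairs are not isomorphic. On each double curve it fixes the vertex, the non-Gorenstein point and the point of $B$, so it is trivial there. On $V_i$ it is then conjugate into the subgroup $\mu_3$ of the torus which fixes both double curves pointwise. Only $5$ of the $11$, resp.\ $4$ of the $8$, monomials are $\mu_3$-invariant. So a general $B$ is not invariant under any conjugate of $\mu_3$. By Lemma~\ref{lem:sat}(1), it now suffices to find two branches of $D_S$.

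At each of the three non-Gorenstein points our family has local equation $xx'=t$. Here $x,x'$ correspond to $X_i^2X_j$ and $X_iX_j^2$. Let $\omega$ be a primitive cube root of unity. Multiply $X^a$ by $\omega^{a_1-a_2}$ when $a_3=\max a_i$, and fix the other monomials. This is an automorphism of $A^0$. It transforms our family into one with local equations $xx'=t$, $xx'=\omega t$ and $xx'=\omega^2t$. The two arcs in the curve $D_S$ have different tangent lines, so they lie on different branches.
\end{proof}

\section{The Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the nine lattices in (1), $\oF_S$ is normal by Propositions~\ref{prop:g2}, \ref{prop:g3} and \ref{prop:g4}. Part (2) is Proposition~\ref{prop:cusp}. Propositions~\ref{prop:three}, \ref{prop:low}, \ref{prop:long}, \ref{prop:five} and \ref{prop:toric} treat $2$, $9$, $24$, $1$ and $4$ lattices respectively. By the table in Section~\ref{sec:fifty}, these are the remaining $40$.

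It remains to show that $\oF_S$ is normal at each point of Type I. There $Y$ is a log del Pezzo surface of index $\le2$. If it has two non-Gorenstein points, then $g=3$ and both have type $K_1$. So $S$ is one of the lattices of Proposition~\ref{prop:g3}.

Otherwise, since there are no local-to-global obstructions, $\fA$ is smooth at $A$, and this settles the case $k=0$. For $k>0$ there is a single point of type $K_n$, and the miniversal base is smooth over that of
\[ xy=z^{2n}+\textstyle\sum_{j<n}s_jz^{2j}. \]
The germ $D_S$ has codimension $k$ and is contained in the smooth germ $s_0=\dots=s_{k-1}=0$. So the two are equal.
\end{proof}

\begin{remark}
For the five lattices of genus $2$ in Theorem~\ref{thm:main}(1), the moduli stack is smooth. For the three of genus $3$ it is not normal, as the equation $e_0^2a_3=e_1^2a_3'$ shows. The coarse space is normal because the involutions of the elliptic tails of $B$ exchange the branches.
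\end{remark}

\begin{remark}
For $S=(6,6,1)$ and $(10,6,1)$, the points identified by $\nu$ lie over different $0$-cusps. So in these cases the period map does not extend continuously from $\oF_S$ to the Baily-Borel compactification.
\end{remark}

\end{document}
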